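\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}

\swapnumbers
\theoremstyle{plain}
\newtheorem*{thmProlog}{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{obv}[subsection]{Observation}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Lie}{\mathcal{L}}
\DeclareMathOperator{\sgn}{sgn}

\title{Determinants and homology of partition posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Prolog}

Fix $r\geq 1$ and write $[r]=\{1,\dots,r\}$. For partitions $\lambda,\mu$ of $[r]$, the relation $\lambda\leq\mu$ means that $\mu$ refines $\lambda$. The least partition $\hat0$ has one block, and the greatest partition $\hat1$ has $r$ blocks. The sequences
\[\hat0=\lambda_0\leq\lambda_1\leq\dots\leq\lambda_n=\hat1,\]
together with a base point, form a simplicial set $\bar K(r)$ on which the symmetric group $\Sigma_r$ acts. Let $\Lie(r)$ be the multilinear part of the free Lie algebra on $x_1,\dots,x_r$, that is, the $r$th component of the Lie operad. We give a short proof of the following classical result.

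\begin{thmProlog}
Let $\K$ be any commutative ring, for instance $\Z$, $\Q$ or $\F_p$. There are isomorphisms of $\K[\Sigma_r]$-modules
\[\tilde H_n(\bar K(r),\K)\simeq
\begin{cases}\Lie(r)^\vee\otimes\sgn_r,&\text{if $n=r-1$},\\ 0,&\text{if $n\neq r-1$}.\end{cases}\]
\end{thmProlog}

The vanishing goes back to J.~Folkman \cite{Folkman} and also follows from shellability (\emph{cf}.\ A.~Bj\"orner \cite{Bjorner}). P.~Hanlon \cite{Hanlon} and R.~Stanley \cite{Stanley} computed the character of the top homology, and A.~Joyal \cite{Joyal} related it to Lie algebras. Explicit isomorphisms were found by H.~Barcelo \cite{Barcelo}, who compares bases, and by P.~Hanlon and M.~Wachs \cite{HanlonWachs}. The formulation above is that of B.~Fresse \cite{Fresse}, who obtains the theorem by developing Koszul duality for operads over a ring. For a recent operadic treatment, see B.~Delcroix-Oger and C.~Dupont \cite{DOD}.

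The most direct proofs known to us are those of M.~Wachs \cite{Wachs} and A.~Robinson \cite{Robinson}. Wachs takes the vanishing as known, derives a presentation of the top cohomology in terms of labeled binary trees, and matches it, with suitable signs, to a presentation of $\Lie(r)$. Robinson's proof is the closest to ours. He replaces the partition complex by a homeomorphic space of trees, whose homotopy type he takes from \cite{RW}. He identifies $\Lie(r)\otimes\sgn_r$ with a component of a free Lie superalgebra, and transports the standard basis of $\Lie(r)$ to it. He then builds, by recursion on trees, a fundamental cycle with coefficients in this module, and the cap product with this cycle gives the isomorphism.

\section*{Introduction}

Our observation is that a single determinant accounts for all the signs in the theorem, and allows one to work with the chains of partitions themselves. A maximal chain $c$ cuts $[r]$ into singletons by $r-1$ successive cuts. Read each cut as a bracket, to get a Lie monomial $m$. Record the left piece $A_k$ of the $k$th cut by its indicator vector $e_{A_k}\in\Z^r$, and set
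\[\ell(c)=\det(e_{[r]},e_{A_1},\dots,e_{A_{r-1}})\cdot m.\]
The isomorphism of the theorem is
\[\Phi(f)=\sum_c f(\ell(c))\,c,\qquad f\in\Lie(r)^\vee.\]
Permuting the rows of the determinant produces the factor $\sgn_r$. Column operations and the Jacobi identity show that $\Phi(f)$ is a cycle. The map is injective because monomials span $\Lie(r)$, and it is surjective by a count of ranks.

The proof needs no operads, spectral sequences, shellings, tree spaces or superalgebras. It needs no straightening of monomials or chains either: we assume neither a basis of $\Lie(r)$ nor the Poincar\'e--Birkhoff--Witt theorem. Beyond the basic properties of determinants and homology, we use only the fact that comparable maps of posets are homotopic.

Several ingredients are borrowed. The sum $\sum_c c\otimes\ell(c)$ is a counterpart of Robinson's fundamental cycle, and the two cases of lemma~\ref{Cycle} are the two kinds of relations in \cite{HanlonWachs,Wachs}. The view of $\sgn_r$ as a module of orientations appears in the extension of the theorem to hyperplane arrangements by M.~Aguiar and S.~Mahajan \cite[Chapter 14]{AM}; our determinant is a concrete form of such an orientation. Lemma~\ref{Rank} is a standard instance of the complementation argument of A.~Bj\"orner and J.~Walker \cite{BW}. The pairing of combs with words in the epilog is the one behind the splitting basis of \cite{Wachs}. What we contribute is the closed formula for $\Phi$ and the short argument it permits. We do not reprove the general results of \cite{Fresse} about operads.

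Section~\ref{Monomials} establishes the properties of $\ell(c)$, section~\ref{Count} computes the rank of the homology, and the epilog deduces the theorem.

\section*{Conventions}

\subsection{The chain complex}
A face of a simplex of $\bar K(r)$ which no longer starts at $\hat0$, or no longer ends at $\hat1$, is the base point. Hence $\tilde H_*(\bar K(r),\K)$ is the homology of the following normalized complex $N_*(r)$. The module $N_n(r)$ is free on the \emph{chains} $\hat0=\lambda_0<\dots<\lambda_n=\hat1$, and the differential is
\[\partial=\sum_{k=1}^{n-1}(-1)^k d_k,\]
where $d_k$ omits $\lambda_k$. The top degree is $r-1$, and the chains of this degree are the maximal ones. Thus $H_{r-1}(N_*(r))$ is the module of cycles in $N_{r-1}(r)$.

\subsection{Lie monomials}
The $\K$-module $\Lie(r)$ is spanned by the bracket monomials in which each of $x_1,\dots,x_r$ occurs once. A permutation $w$ acts by $x_j\mapsto x_{w(j)}$. We identify $\Lie(r)^\vee\otimes\sgn_r$ with the module of linear forms $f:\Lie(r)\to\K$, equipped with the action
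\[(wf)(u)=\sgn(w)\,f(w^{-1}u).\]
It makes no difference below whether Lie algebras are required to satisfy $[u,u]=0$ or only $[u,v]=-[v,u]$.

\section{The Lie element of a maximal chain}\label{Monomials}

In this section, we define $\ell(c)$ and prove the identities which make $\Phi$ an equivariant map with values in cycles.

\subsection{The construction}
Let $c=(\lambda_0<\dots<\lambda_{r-1})$ be a maximal chain. The step from $\lambda_{k-1}$ to $\lambda_k$ cuts one block into two pieces. Choose an order $(A_k,B_k)$ on these pieces. Attach a monomial $m_X$ to each block $X$ occurring in $c$ by the rules
\[m_{\{j\}}=x_j,\qquad m_{A_k\cup B_k}=[m_{A_k},m_{B_k}].\]
Write $e_X\in\Z^r$ for the indicator column vector of $X\subset[r]$, and put
\[\epsilon=\det(e_{[r]},e_{A_1},\dots,e_{A_{r-1}}),\qquad \ell(c)=\epsilon\,m_{[r]}\in\Lie(r).\]
For instance, the three maximal chains for $r=3$ give $[x_1,[x_2,x_3]]$, $[x_2,[x_3,x_1]]$ and $[x_3,[x_1,x_2]]$.

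Since $e_{B_k}=e_{A_k\cup B_k}-e_{A_k}$, induction on $k$ gives:

\begin{obv}\label{Span}
If $X$ is a block of $\lambda_k$, then $e_X$ is an integral linear combination of $e_{[r]},e_{A_1},\dots,e_{A_k}$.
\end{obv}

For $k=r-1$, this says that the columns generate $\Z^r$. Therefore $\epsilon=\pm1$.

\begin{lem}\label{Properties}
\textbf{a)} The element $\ell(c)$ does not depend on the chosen orders.

\textbf{b)} We have $\ell(wc)=\sgn(w)\,w\ell(c)$ for all $w\in\Sigma_r$.

\textbf{c)} The elements $\ell(c)$ span $\Lie(r)$.
\end{lem}

\begin{proof}
\textbf{a)} Exchanging $A_k$ and $B_k$ changes the sign of $m_{[r]}$. It also replaces the column $e_{A_k}$ by $e_{A_k\cup B_k}-e_{A_k}$. As $e_{A_k\cup B_k}$ is a combination of earlier columns by observation~\ref{Span}, the determinant changes sign too.

\textbf{b)} Use the orders $(wA_k,wB_k)$ for $wc$. The monomial becomes $wm_{[r]}$, and the rows of the determinant are permuted by $w$.

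\textbf{c)} Given a monomial, open its brackets one at a time, each before those which it encloses. This defines a maximal chain $c$ such that $\ell(c)$ is the given monomial up to sign.
\end{proof}

\begin{lem}\label{Cycle}
Let $b$ be a chain of degree $r-2$. Then $\sum_{c\supset b}\ell(c)=0$, where the sum ranges over the maximal chains containing $b$.
\end{lem}

\begin{proof}
The chain $b$ has a single gap $\lambda_{k-1}<\lambda_{k+1}$, across which the number of blocks increases by two. A chain $c\supset b$ amounts to a choice of $\lambda_k$ in this gap. We order the cuts outside the gap in the same way for all $c$, so that $\epsilon=\Delta(e_{A_k},e_{A_{k+1}})$ for one fixed alternating bilinear form $\Delta$. There are two cases.

\emph{Two blocks of $\lambda_{k-1}$ are each cut in two.} There are two chains $c$, according to which cut comes first. Order the pieces of each cut in the same way for both chains. The monomials are then equal, and the two arguments of $\Delta$ are exchanged. The two terms cancel.

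\emph{One block $X$ of $\lambda_{k-1}$ is cut into three pieces $U,V,W$.} There are three chains $c$, given by
\[(A_k,B_k)=(U,V\cup W),\qquad (A_{k+1},B_{k+1})=(V,W)\]
and by the cyclic permutations of $U,V,W$. Observation~\ref{Span} gives $\Delta(-,e_X)=0$, whence
\[\Delta(e_V,e_W)=\Delta(e_V,e_X-e_U-e_V)=\Delta(e_U,e_V).\]
By cyclic symmetry, the three determinants are equal. The three monomials differ only in the submonomial $m_X$, whose values add up to
\[[m_U,[m_V,m_W]]+[m_V,[m_W,m_U]]+[m_W,[m_U,m_V]]=0.\qedhere\]
\end{proof}

\section{The rank of the homology}\label{Count}

In this section, we disregard the action of $\Sigma_r$. Recall that order-preserving maps $g,h:Q\to Q$ with $g\leq h$ are homotopic on the nerve of the poset $Q$, because together they define an order-preserving map $Q\times\{0<1\}\to Q$ (\emph{cf}.\ D.~Quillen \cite[1.3]{Quillen}).

\begin{lem}\label{Rank}
The homology of $N_*(r)$ is a free $\K$-module of rank $(r-1)!$, concentrated in degree $r-1$.
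\end{lem}

\begin{proof}
For $r\leq2$ there is a single chain, of degree $r-1$. Let $r\geq3$. For $1\leq i<r$, let $\alpha_i$ be the partition whose only non-singleton block is $\{i,r\}$. The chains which avoid every $\alpha_i$ span a subcomplex $D_*\subset N_*(r)$.

\emph{The subcomplex $D_*$ is acyclic.} Let $Q$ be the poset of partitions other than $\hat0,\hat1,\alpha_1,\dots,\alpha_{r-1}$. Removing the two ends of each chain identifies $D_*$ with the augmented chain complex of the nerve of $Q$, up to a shift of degrees and the sign of the differential. The poset $Q$ contains the two-block partition $\beta=\{[r-1],\{r\}\}$. For $\lambda\in Q$, let $p(\lambda)$ be the partition obtained by putting $r$ in a block by itself. Clearly $p(\lambda)$ is neither $\hat0$ nor any $\alpha_i$. It is not $\hat1$ either, since this would force $\lambda$ to be $\hat1$ or some $\alpha_i$. Thus $p$ is an order-preserving map $Q\to Q$, and
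\[\lambda\leq p(\lambda)\geq\beta.\]
So the identity of $Q$ is homotopic to a constant map, and $D_*$ is acyclic.

\emph{The quotient.} A partition $\alpha_i$ has $r-1$ blocks, so it can only be the next-to-last term of a chain. Hence $N_n(r)/D_n$ is free on the chains with $\lambda_{n-1}=\alpha_i$ for some $i$, and the face $d_{n-1}$ of such a chain lies in $D_*$. The partitions $\lambda\leq\alpha_i$ are those in which $r$ lies in the block of $i$, and erasing $r$ identifies them with the partitions of $[r-1]$. By dropping $\lambda_n$ and erasing $r$, we therefore get an isomorphism of complexes
\[N_*(r)/D_*\simeq\bigoplus_{i=1}^{r-1}N_{*-1}(r-1).\]
Since $D_*$ is acyclic, this complex has the same homology as $N_*(r)$. The lemma follows by induction on $r$.
\end{proof}

\section{Epilog: proof of the theorem}

Lemma~\ref{Rank} gives the vanishing in degrees $n\neq r-1$. Let $H\subset N_{r-1}(r)$ be the module of cycles. It remains to show that the formula $\Phi(f)=\sum_c f(\ell(c))\,c$, where $c$ ranges over the maximal chains, defines an equivariant isomorphism
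\[\Phi:\Lie(r)^\vee\otimes\sgn_r\longrightarrow H.\]

\subsection{The map $\Phi$ is an equivariant injection into $H$}
Let $b$ be a chain of degree $r-2$, with its gap at position $k$. The coefficient of $b$ in $\partial\Phi(f)$ is $(-1)^kf\bigl(\sum_{c\supset b}\ell(c)\bigr)$, which is zero by lemma~\ref{Cycle}. Hence $\Phi(f)\in H$. Lemma~\ref{Properties}.b gives
\[\Phi(wf)=\sum_c f(\ell(w^{-1}c))\,c=w\,\Phi(f),\]
and lemma~\ref{Properties}.c shows that $\Phi$ is injective.

\subsection{The map $\Phi$ is surjective}
For $\sigma\in\Sigma_{r-1}$, the \emph{comb} $c_\sigma$ is the maximal chain which cuts off the singletons $\{\sigma(1)\},\dots,\{\sigma(r-1)\}$ in this order. We have
\[\ell(c_\sigma)=\pm[x_{\sigma(1)},[x_{\sigma(2)},\dots,[x_{\sigma(r-1)},x_r]\dots]].\]
For $\tau\in\Sigma_{r-1}$, let $f_\tau$ be the linear form which expands an element of $\Lie(r)$ in the free associative algebra, by $[u,v]=uv-vu$, and takes the coefficient of $x_{\tau(1)}\cdots x_{\tau(r-1)}x_r$. The only word ending with $x_r$ in the expansion of $\ell(c_\sigma)$ is $x_{\sigma(1)}\cdots x_{\sigma(r-1)}x_r$. Consequently, the coefficient of $c_\sigma$ in $\Phi(f_\tau)$ is $\pm1$ if $\sigma=\tau$, and $0$ otherwise.

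Let $\pi:H\to\K^{(r-1)!}$ be the map which reads the coefficients of the combs. We have just seen that $\pi\Phi$ is surjective, and hence so is $\pi$. By lemma~\ref{Rank}, the module $H$ is free of rank $(r-1)!$. Thus $\pi$ is given by a square matrix with a right inverse. Its determinant is a unit, so $\pi$ is bijective. Therefore $\Phi=\pi^{-1}(\pi\Phi)$ is surjective, and the theorem is proved.\qed

\begin{thebibliography}{99}

\bibitem{AM} M.~Aguiar, S.~Mahajan, \emph{Topics in hyperplane arrangements}, Math. Surveys Monogr. \textbf{226}, Amer. Math. Soc., 2017.

\bibitem{Barcelo} H.~Barcelo, \emph{On the action of the symmetric group on the free Lie algebra and the partition lattice}, J. Combin. Theory Ser. A \textbf{55} (1990), 93--129.

\bibitem{Bjorner} A.~Bj\"orner, \emph{Shellable and Cohen--Macaulay partially ordered sets}, Trans. Amer. Math. Soc. \textbf{260} (1980), 159--183.

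\bibitem{BW} A.~Bj\"orner, J.~Walker, \emph{A homotopy complementation formula for partially ordered sets}, European J. Combin. \textbf{4} (1983), 11--19.

\bibitem{DOD} B.~Delcroix-Oger, C.~Dupont, \emph{Lie-operads and operadic modules from poset cohomology}, arXiv:2505.06094 (2025).

\bibitem{Folkman} J.~Folkman, \emph{The homology groups of a lattice}, J. Math. Mech. \textbf{15} (1966), 631--636.

\bibitem{Fresse} B.~Fresse, \emph{Koszul duality of operads and homology of partition posets}, Contemp. Math. \textbf{346} (2004), 115--215.

\bibitem{Hanlon} P.~Hanlon, \emph{The fixed-point partition lattices}, Pacific J. Math. \textbf{96} (1981), 319--341.

\bibitem{HanlonWachs} P.~Hanlon, M.~Wachs, \emph{On Lie $k$-algebras}, Adv. Math. \textbf{113} (1995), 206--236.

\bibitem{Joyal} A.~Joyal, \emph{Foncteurs analytiques et esp\`eces de structures}, in Combinatoire \'enum\'erative, Lecture Notes in Math. \textbf{1234}, Springer, 1986, 126--159.

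\bibitem{Quillen} D.~Quillen, \emph{Homotopy properties of the poset of nontrivial $p$-subgroups of a group}, Adv. Math. \textbf{28} (1978), 101--128.

\bibitem{Robinson} A.~Robinson, \emph{Partition complexes, duality and integral tree representations}, Algebr. Geom. Topol. \textbf{4} (2004), 943--960.

\bibitem{RW} A.~Robinson, S.~Whitehouse, \emph{The tree representation of $\Sigma_{n+1}$}, J. Pure Appl. Algebra \textbf{111} (1996), 245--253.

\bibitem{Stanley} R.~Stanley, \emph{Some aspects of groups acting on finite posets}, J. Combin. Theory Ser. A \textbf{32} (1982), 132--161.

\bibitem{Wachs} M.~Wachs, \emph{On the (co)homology of the partition lattice and the free Lie algebra}, Discrete Math. \textbf{193} (1998), 287--319.

\end{thebibliography}

\end{document}
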